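\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand\ol{{\overline\lambda}}
\newcommand\om{{\overline\mu}}
\newcommand\on{{\overline\nu}}
\newcommand\ok{{\overline\kappa}}
\newcommand\Off[1]{\langle #1|\circ\rangle}
\newcommand\On[1]{\langle #1|\bullet\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\fsh}{fsh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\pagestyle{plain}
\title{Schubert calculus of the adjoint varieties:\\ a short proof of the planarity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N15}

\begin{abstract}
D.~Searles and A.~Yong proved that the nonzero Schubert structure constants of an adjoint variety are described by a polytope, in row-length coordinates, exactly when its root poset is planar. We give a short proof of this theorem and of the product rules for $LG(2,2n)$, $OG(2,2n+1)$ and $OG(2,2n)$ behind it.

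The rules come from the projection formula for $OG(2,N)\subset Gr_2({\mathbb C}^N)$, with one additional class when $N$ is even. The exceptional types follow from Chevalley's formula and positivity. No associativity check, isotropic Pieri rule or computer calculation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Our subject is a question about flag varieties:
\begin{quote}
Can \emph{linear inequalities} decide which Schubert structure constants are nonzero?
\end{quote}

Let $G$ be a complex simple group with Borel subgroup $B$, positive roots $\Phi^+$ and Weyl group $W$, and let $X=G/P$. If $w$ is shortest in its coset $wW_P$, its inversion set $\ol=\{\alpha\in\Phi^+:w\alpha<0\}$ is called a {\bf root-theoretic Young diagram}, or a {\bf shape}. Let $\sigma_\ol$ be the class of $\overline{B_-wP/P}$, which has codimension $|\ol|$, and write
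\[\sigma_\ol\,\sigma_\om=\sum_\on C_{\ol,\om}^{\on}(X)\,\sigma_\on .\]
Let $S(X)$ be the set of triples $(\ol,\om,\on)$ with nonzero coefficient.

For Grassmannians the answer is yes, by A.~Klyachko \cite{Kl} and A.~Knutson--T.~Tao \cite{KT}. K.~Purbhoo--F.~Sottile \cite{PS} found recursive inequalities for the cominuscule varieties. D.~Searles--A.~Yong discovered a dichotomy among the adjoint varieties; the terms are defined in Section~1.2.

\begin{Theorem}[{\cite[Theorem~1.1]{SY}}]\label{thm:main}
Let $X$ be adjoint. Then $S(X)$ is polytopal in the partition-like coordinates if and only if the poset $\Lambda$ is planar. The coadjoint partner $X'$ of $X$ satisfies
\begin{equation}\label{eq:short}
C_{\ol,\om}^{\on}(X')=r^{\sh(\ol)+\sh(\om)-\sh(\on)}\,C_{\ol,\om}^{\on}(X).
\end{equation}
\end{Theorem}

Here $\sh$ counts the short roots in a shape, and $r\in\{1,2,3\}$ is the largest bond multiplicity in the Dynkin diagram.

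The only proof we know of is the original one. In the classical types it rests on two product rules, Theorems~\ref{thm:B} and~\ref{thm:D} below. These are shown in \cite{SY}, by a long case analysis, to define associative rings. A second paper \cite{Searles} then matches them with the Pieri rules of A.~Buch--A.~Kresch--H.~Tamvakis \cite{BKT1}. The exceptional types are treated by computer, from the presentations of P.-E.~Chaput--N.~Perrin \cite{CP}.

We compute the products directly. Below the middle degree, the Schubert classes of $OG(2,N)$ are essentially pulled back from $Gr_2({\mathbb C}^N)$. Above it, they push forward to multiples of Schubert classes. The projection formula then gives the rule for odd $N$. For even $N$, all the remaining special cases come from expanding a product of two binomials. In types $E$ and $F$ we find the few numbers that matter by counting linear extensions. From the general theory we use Poincar\'e duality, nonnegativity of the structure constants, Chevalley's formula and divided differences.

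Several ideas come from earlier work. The splitting of the cohomology of an even orthogonal Grassmannian under the diagram involution is taken from \cite{BKT2}. The first formula in (\ref{eq:pushpull}) is a case of their Theorem~1, and Lemma~\ref{lem:xi}(a),(b) is close to their Proposition~2; both are derived there from Pieri rules. C.~Pech \cite{Pech} studies the odd symplectic Grassmannian of lines through its embeddings in larger Grassmannians. Chevalley's formula is used to constrain exceptional structure constants by A.~Iliev--L.~Manivel \cite{IM} and H.~Thomas--A.~Yong \cite{TY}. The triples that violate convexity in types $D_n$ and $E_8$ are those of \cite{SY}, while in types $E_6$ and $E_7$ we use smaller ones. We assume none of the results of these papers.

\subsection{(Co)adjoint varieties and their coordinates}
Let $\Theta$ be the highest root. The {\bf adjoint variety} is the $G/P$ for which $W_P$ is the stabilizer of $\Theta$. Its {\bf coadjoint partner} $X'$ is the flag variety of the dual root system with the same $W$ and $W_P$. We index the Schubert classes of both by the shapes of $X$. These are subsets of
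\[\Lambda=\{\alpha\in\Phi^+:\langle\alpha,\Theta^\vee\rangle>0\},\]
which carries the usual order on roots. Every $\beta\in\Lambda\setminus\{\Theta\}$ has $\langle\beta,\Theta^\vee\rangle=1$, and $\beta\mapsto\Theta-\beta$ pairs up these roots. So we may write $|\Lambda|=2m+1$. A shape is {\bf on} if it contains $\Theta$, and {\bf off} otherwise.

The drawings in \cite{SY} cut $\Lambda\setminus\{\Theta\}$ into chains, called {\bf rows}. In types $C_n$ and $G_2$ this poset is a single row. In type $A_{n-1}$ it is a disjoint union of two rows. Types $B_n$ and $D_n$ are described in the next two subsections, and the others in Table~\ref{tab:rows}. There a root is written by its coefficients in the simple roots, numbered as in Bourbaki. A row is given by its lowest root, followed by the indices of the simple roots added in turn. In type $E$ we list the first half of the rows. The second half consists of their images under $\beta\mapsto\Theta-\beta$, in reverse order.

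\begin{table}[ht]
\begin{tabular}{|c|l|l|l|l|}\hline
row & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
1 & 1000; 2332 & 010000; 431 & 1000000; 342 & 00000001; 765431\\
2 & 1111; 323 & 010110; 31 & 1011100; 243 & 01011111; 31\\
3 & 1122; 2332 & 010111; 31 & 1011110; 243 & 01121111; 13\\
4 & & & 1011111; 243 & 01122111; 1342\\
5 & & & & 01122211; 1342\\
6 & & & & 01122221; 1342\\ \hline
$\Theta$ & 2342 & 122321 & 2234321 & 23465432\\ \hline
\end{tabular}
\medskip
\caption{Rows in the exceptional types}\label{tab:rows}
\end{table}

The {\bf partition-like coordinates} of a shape are the numbers of its roots in each row, followed by $1$ if it is on and $0$ if it is off. We call $S(X)$ {\bf polytopal} if it consists of the triples of shapes lying in some convex polytope. Equivalently, every triple of shapes in the convex hull of $S(X)$ belongs to $S(X)$. A poset is {\bf planar} if its Hasse diagram can be drawn upward without crossings.

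\subsection{The rule for $OG(2,2n+1)$ and $LG(2,2n)$}
In type $B_n$ we have $X=OG(2,2n+1)$ and $X'=LG(2,2n)$, the varieties of $2$-planes isotropic for a symmetric and a symplectic form. Here $m=2n-3$. The first row is $\eps_2-\eps_3,\ldots,\eps_2,\ldots,\eps_2+\eps_3$, and the second has $\eps_1$ in place of $\eps_2$.

A {\bf flat shape} is a symbol $\Off\lambda$ with $|\lambda|\le m$, or $\On\lambda$ with $|\lambda|\ge m$, where $\lambda$ is a partition in the $2\times m$ rectangle. Its size is $|\lambda|$ or $|\lambda|+1$, respectively. In type $B_n$, row lengths identify the off and on shapes with these symbols.

Put $\nu^\star=(\nu_1-1,\nu_2)$ and $\nu_\star=(\nu_1,\nu_2-1)$. For flat shapes $\ol,\om$ with partitions $\lambda,\mu$, set
\[{\mathbb A}_{\ol,\om}(\nu)=\begin{cases}
\sigma_{\Off\nu} & \text{if both are off and $|\lambda|+|\mu|\le m$,}\\
\sigma_{\On{\nu^\star}}+\sigma_{\On{\nu_\star}} & \text{if both are off and $|\lambda|+|\mu|>m$,}\\
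\sigma_{\On\nu} & \text{if one is on and one is off,}\\
0 & \text{if both are on.}\end{cases}\]
A term whose index is not a flat shape is zero. With $c_{\lambda,\mu}^\nu$ the Littlewood--Richardson coefficient and $\nu$ running over partitions with at most two parts, form the sum
\begin{equation}\label{eq:rule}
\sum_\nu c_{\lambda,\mu}^\nu\,{\mathbb A}_{\ol,\om}(\nu).
\end{equation}

\begin{Theorem}[{\cite[Theorem~1.3]{SY}}]\label{thm:B}
On $LG(2,2n)$, the product $\sigma_\ol\sigma_\om$ equals (\ref{eq:rule}). On $OG(2,2n+1)$, it equals (\ref{eq:rule}) with each $\sigma_\ok$ multiplied by $2^{\sh(\ok)-\sh(\ol)-\sh(\om)}$.
\end{Theorem}

\subsection{The rule for $OG(2,2n)$}
In type $D_n$, $n\ge4$, put $k=n-2$, so that $m=2k$. The four rows are $\{\eps_2-\eps_j\}$, $\{\eps_1-\eps_j\}$, $\{\eps_2+\eps_j\}$, $\{\eps_1+\eps_j\}$, where $3\le j\le n$. Merging the first with the third, and the second with the fourth, sends a shape $\ol$ to a flat shape $\Pi(\ol)$.

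A flat shape $\ok$ with a part equal to $k$ is {\bf ambiguous}. It has two preimages, called {\bf charged}. In $\ok^\downarrow$ a merged row of length $k$ uses $\eps_i-\eps_n$, and in $\ok^\uparrow$ it uses $\eps_i+\eps_n$. Any other flat shape has one preimage, called {\bf neutral}, with which we identify it. The {\bf charge} $\ch$ is $1$ for $\ok^\downarrow$, $-1$ for $\ok^\uparrow$, and $0$ for neutral shapes. Put
\[\eta=1+(-1)^n\ch(\ol)\ch(\om)\in\{0,1,2\}.\]
Let $\fsh(\ok)$ be the number of parts of $\kappa$ that are at least $m/2$, except that $\fsh(\Off{k,k})=1$. Write $\fsh(\ol)=\fsh(\Pi(\ol))$. A shape is {\bf Pieri} if its flat shape has second part $0$.

\begin{Theorem}[{\cite[Theorems~1.7 and~5.3]{SY}}]\label{thm:D}
If $\Pi(\ol)=\Pi(\om)=\Off{k,0}$, then $\sigma_\ol\sigma_\om=\sum_j\sigma_{\Off{m-j,j}}$. The sum is over even $j\in[0,k]$ if $\eta=2$, and over odd $j\in[0,k]$ if $\eta=0$. The term $j=k$ occurs only when $\ol$ and $\om$ have the same charge, and it takes that charge.

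In all other cases, $\sigma_\ol\sigma_\om$ is obtained from the sum (\ref{eq:rule}) for $\Pi(\ol),\Pi(\om)$ in three steps.
\begin{itemize}
\item[(i)] Multiply by $\eta$ each $\sigma_\ok$ with $\kappa_1=m$.
\item[(ii)] Multiply each $\sigma_\ok$ by $2^{\fsh(\ok)-\fsh(\ol)-\fsh(\om)}$.
\item[(iii)] Read an ambiguous $\sigma_\ok$ as $\frac12(\sigma_{\ok^\uparrow}+\sigma_{\ok^\downarrow})$, with two exceptions, in which the factors may be taken in either order.
\begin{itemize}
\item[(a)] If $\ol$ is Pieri and $\om$ is charged, then $\ok$ takes the charge $\ch(\om)$.
\item[(b)] If $\Pi(\ol)=\Off{k,0}$, and $\om=\On\mu$ is neutral with $|\mu|=m$, then $\ok$ takes the charge $(-1)^{\mu_1}\ch(\ol)$.
\end{itemize}
\end{itemize}
\end{Theorem}

We identify both rules with cup products over ${\mathbb Q}$, so their integrality needs no separate proof.

\subsection{Organization}
Section~2 treats the remaining types and deduces Theorem~\ref{thm:main}. Sections~3 and~4 prove Theorems~\ref{thm:B} and~\ref{thm:D}; from Section~2 they use only Section~2.1.

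\section{The other (co)adjoint varieties and proof of Theorem~\ref{thm:main}}

\subsection{Short roots, duality and Chevalley's formula}
We start with (\ref{eq:short}). The argument is the familiar one relating types $B$ and $C$; compare \cite{BS,TY}.

\begin{proof}[Proof of (\ref{eq:short})]
Identify roots and coroots so that $\alpha^\vee=\alpha$ for long $\alpha$ and $\alpha^\vee=r\alpha$ for short $\alpha$. Then $G/B$ and its dual flag variety have the same real cohomology ring, the coinvariant algebra of $W$. By \cite{BGG}, the coefficient of $\sigma_w$ in the class of a polynomial $f$ of degree $\ell(w)$ is $\partial_wf$. Here $\partial_w$ is the composite of the operators $(1-s_\alpha)/\alpha$ along a reduced word for $w$. Such a word has $\sh(\ol)$ short letters, so passing to the dual system divides $\partial_w$ by $r^{\sh(\ol)}$. The Schubert classes of $X'$ are therefore $r^{\sh(\ol)}\sigma_\ol$.
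\end{proof}

Let $Z_\ol=\overline{BwP/P}$. The classes $[Z_\ol]$ form the basis dual to the $\sigma_\ol$. Moreover $[Z_\ol]=\sigma_{\ol^\vee}$, where $\ol^\vee=\Lambda\setminus w_P\ol$ is the shape of $w_0ww_P$, and $w_0,w_P$ are the longest elements of $W,W_P$.

A subset of $\Phi^+$ is an inversion set exactly when both it and its complement are closed under those sums that are roots \cite[Proposition~5.10]{Kostant}. If a root of $\Lambda\setminus\{\Theta\}$ is a sum of two positive roots, exactly one of them lies in $\Lambda$. Hence \emph{the off shapes are the lower ideals of $\Lambda\setminus\{\Theta\}$ with no two elements summing to $\Theta$}. They have size at most $m$. The on shapes are their duals, and have size at least $m+1$.

The next facts are standard; compare \cite[Section~2]{CP}. Attach to $\ol$ the coroot $\gamma(\ol)=w\Theta^\vee$, so that $\gamma(\ol^\vee)=w_0\gamma(\ol)$. Let $h$ be the divisor class of weight $\Theta^\vee$ on $X'$. {\bf Chevalley's formula} \cite[Lemma~8.1]{FW} says the following for $|\on|=|\om|+1$. The coefficient of $\sigma_\on$ in $h\sigma_\om$ is $c$ if $\gamma(\on)=s_\alpha\gamma(\om)=\gamma(\om)-c\alpha^\vee$ for some $\alpha\in\Phi^+$. It is $0$ if there is no such $\alpha$.

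In the rest of Sections~2.1 and~2.2 we write off shapes without bars. Let $f^{\nu/\mu}$ be the number of linear extensions of $\nu\setminus\mu$, taken to be $0$ if $\mu\not\subseteq\nu$, and let $f^\nu=f^{\nu/\emptyset}$.

\begin{Lemma}\label{lem:count}
Let $\mu,\nu$ be off and $d=|\nu|-|\mu|\ge0$. On $X'$, the coefficient of $\sigma_\nu$ in $h^d\sigma_\mu$ is $f^{\nu/\mu}$. Consequently
\begin{equation}\label{eq:count}
\sum_{|\lambda|=d}f^\lambda\,C_{\lambda,\mu}^\nu(X')=f^{\nu/\mu},
\end{equation}
and $C_{\lambda,\mu}^\nu\neq0$ forces $\lambda,\mu\subseteq\nu$.
\end{Lemma}
\begin{proof}
A simple reflection $s_\alpha$ changes the size of a shape by the sign of $\langle\alpha,\gamma\rangle$. This pairing is $0$ or $\pm1$ unless $\gamma=\pm\alpha^\vee$. Thus $|\mu|=\hgt\Theta^\vee-\hgt\gamma(\mu)$ for off $\mu$. Between off shapes, Chevalley's formula therefore involves only simple $\alpha$, with $c=1$. These are the covers in weak order, which is containment of inversion sets. This proves the first claim for $d=1$, and iteration gives it in general. In particular $h^d=\sum f^\lambda\sigma_\lambda$, whence (\ref{eq:count}). The last claim follows by nonnegativity and commutativity.
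\end{proof}

The on/off coordinates take only the values $0$ and $1$. So if a triple of shapes is a convex combination of other such triples, with positive weights, they all have the same on/off pattern. To prove that $S(X)$ is polytopal, it thus suffices to give linear conditions for each pattern separately. We always impose $|\on|=|\ol|+|\om|$. This leaves two kinds of triple. In an {\bf additive} triple, either all three shapes are off, or $\on$ and exactly one of $\ol,\om$ are on. In a {\bf jump} triple, $\ol,\om$ are off and $\on$ is on.

\subsection{Exceptional types}
By (\ref{eq:short}) we have $S(X)=S(X')$, so we compute on $X'$. We omit trailing zero coordinates.

\medskip\noindent{\bf Type $F_4$:} Here $m=7$, and $\Lambda$ is the following array, increasing upward and to the right.
\[\begin{array}{ccccccccc}
&&&1122&1222&1232&1242&1342&\Theta\\
&&1111&1121&1221&1231\\
1000&1100&1110&1120&1220
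\end{array}\]
On $\Lambda\setminus\{\Theta\}$ the element $w_P$ acts by $\beta\mapsto\Theta-\beta$. It permutes the rows, so duality is an affine map of the coordinates.

For $j\le3$ the only shape of size $j$ is $(j)$, and $\sigma_{(j)}=h^j$. If $\lambda,\mu,\nu$ are all off, one factor has size at most $3$. By Lemma~\ref{lem:count}, $C_{\lambda,\mu}^\nu\ne0$ exactly when $\lambda,\mu\subseteq\nu$, which is a linear condition. The other additive triples reduce to this case by $C_{\ol,\om}^{\on}=C_{\on^\vee,\om}^{\ol^\vee}$ and commutativity. For jump triples we use the next lemma.

\begin{Lemma}
Let $\lambda,\mu,\rho$ be off shapes of total size $15$. Then $\int\sigma_\lambda\sigma_\mu\sigma_\rho=0$ if and only if $\lambda=\mu=\rho=(5)$.
\end{Lemma}
\begin{proof}
The two shapes of size $7$ correspond to the two short simple coroots. These are adjacent, and $w_0=-1$. So Chevalley's formula gives, for $|\kappa|=|\kappa'|=7$,
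\begin{equation}\label{eq:cartan}
\int h\,\sigma_\kappa\sigma_{\kappa'}=\begin{cases}2&\text{if }\kappa=\kappa',\\1&\text{otherwise.}\end{cases}
\end{equation}
If $|\rho|\le3$, our integral is $\int h\,(h^{7-|\lambda|}\sigma_\lambda)(h^{7-|\mu|}\sigma_\mu)$, which is positive by (\ref{eq:cartan}). By symmetry, the sizes left to consider are $(4,4,7)$, $(4,5,6)$ and $(5,5,5)$.

Put $u=\sigma_{(4)}-\sigma_{(3,1)}$ and $v=3\sigma_{(3,1)}-2\sigma_{(4)}$. Lemma~\ref{lem:count} gives $h^4=5u+2v$ and expresses the eight remaining off classes as
\[\begin{array}{llll}
\sigma_{(4)}=3u+v,&\sigma_{(5)}=hu,&\sigma_{(5,1)}=h^2u,&\sigma_{(5,2)}=h^3u,\\[2pt]
\sigma_{(3,1)}=2u+v,&\sigma_{(4,1)}=h(2u+v),&\sigma_{(4,2)}=h^2(u+v),&\sigma_{(4,2,1)}=h^3v.
\end{array}\]
In terms of the integers $t_j=\int h^3u^{3-j}v^j$, equation (\ref{eq:cartan}) reads
\[5t_0+2t_1=2,\qquad 5t_1+2t_2=1,\qquad 5t_2+2t_3=2.\]
Thus $t_1$ is odd, and so $4$ divides $t_0$. Both $\int\sigma_{(5)}^3=t_0$ and $\int\sigma_{(5)}^2\sigma_{(4,1)}=2t_0+t_1=1-t_0/2$ are nonnegative. Hence $(t_0,t_1,t_2,t_3)=(0,1,-2,6)$.

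Up to positive scalars and powers of $h$, the two smallest factors are $u+xv$ and $u+yv$ with $x,y\in\{0,\frac13,\frac12\}$. The third is $pu+qv$ with $p,q\ge0$. The integral is a positive multiple of
\[p\,\bigl[x(1-y)+y(1-x)\bigr]+q\,\bigl[(1-2x)(1-2y)+2xy\bigr].\]
Both brackets are nonnegative. For sizes $(4,4,7)$ both are positive, since $x,y>0$. Otherwise $p>0$, and the sum vanishes exactly when $x=y=q=0$. This means that all three shapes are $(5)$.
\end{proof}

So the only vanishing jump triple has $\lambda=\mu=(5)$ and $\on=(5)^\vee=(5,4,0,1)$. It is also the only jump triple violating $\lambda_1+\mu_1-\nu_3\le9$. Indeed, a violation forces $\lambda_1=\mu_1=5$ and $\nu_3=0$, and then $|\on|\le10$. Thus $S(X)$ is polytopal.

\medskip\noindent{\bf Types $E_6$ and $E_7$:} Consider the following lower ideals.
\[\begin{array}{c|ccccc}
&\kappa&\lambda&\mu&\nu&\nu^+\\ \hline
E_6&(2,1,1)&(1)&(3,2,2)&(3,2,2,1)&(3,2,2,1,1)\\
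E_7&(3,1,1)&(2)&(4,2,2)&(4,3,3)&(4,3,3,0,1)
\end{array}\]
They are off shapes, because their roots do not involve $\alpha_1$ in $E_6$, or $\alpha_7$ in $E_7$. Since $\sigma_\lambda$ is a power of $h$ and $\mu\subseteq\nu$, both $(\lambda,\mu,\nu)$ and $(\mu,\lambda,\nu)$ lie in $S(X)$. We claim that their midpoint $(\kappa,\kappa,\nu)$ does not. The poset $\nu^+\setminus\kappa$ is
\begin{align*}
E_6:&\quad 011100<011110<\{011111,\,011210\}<011211,\\
E_7:&\quad 1111000<1111100<\{1112100,\,1111110\}<1112110<1112210,
\end{align*}
so $f^{\nu^+/\kappa}=2$. The only shape inside $\nu^+$ that adds one root to $\kappa$ is $\kappa^+=(3,1,1)$, respectively $(4,1,1)$. It has $f^{\kappa^+}=3>2$, so (\ref{eq:count}) forces $C_{\kappa^+,\kappa}^{\nu^+}=0$. Thus $\sigma_{\nu^+}$ does not occur in $(h\sigma_\kappa)\sigma_\kappa$. It does occur in $h\sigma_\nu$, so $\sigma_\nu$ cannot occur in $\sigma_\kappa^2$. Hence $S(X)$ is not polytopal.

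\medskip\noindent{\bf Type $E_8$:} Abbreviate $[a,b,c]=(7,3,3,a,b,0,c)$. The ideal $\nu=[5,5,5]$ consists of the roots of $\Lambda$ with $\alpha_7$-coefficient at most $1$, so it is an off shape. The poset $\nu\setminus[3,3,0]$ is
\[\begin{array}{ccccc}
11233211&12233211&12243211&12343211&22343211\\
11232211&12232211\\
11232111&12232111
\end{array}\]
and has $5$ linear extensions. The shapes of size $9$ are $(7,2)$ and $(6,2,1)$, with $5$ and $2$ linear extensions. So the only nonnegative integer solution of (\ref{eq:count}) is
\[C_{(7,2),[3,3,0]}^\nu=1,\qquad C_{(6,2,1),[3,3,0]}^\nu=0.\]
We now find the coefficient of $\sigma_\nu$ in $h^3\sigma_{(5,1)}\sigma_{[3,3,0]}$ in two ways. First, $h^3\sigma_{(5,1)}=2\sigma_{(7,2)}+\sigma_{(6,2,1)}$. Second, the terms of $h^3\sigma_{[3,3,0]}$ contained in $\nu$ are $2\sigma_{[5,4,0]}+\sigma_{[4,4,1]}$. Therefore
\[2=2\,C_{(5,1),[5,4,0]}^\nu+C_{(5,1),[4,4,1]}^\nu .\]
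The last constant is thus even. It is at most $1$ by (\ref{eq:count}), because $\nu\setminus[4,4,1]$ is a chain. So it is $0$. However,
\[\bigl((5,1),[4,4,1],\nu\bigr)=\tfrac14\bigl((1),[5,5,4],\nu\bigr)+\tfrac14\bigl((5),[5,5,0],\nu\bigr)+\tfrac12\bigl((7,2),[3,3,0],\nu\bigr).\]
The first two triples on the right lie in $S(X)$ because $\sigma_{(j)}=h^j$ for $j\le5$, and we have just seen that the third does. Hence $S(X)$ is not polytopal.

\subsection{Types $A_{n-1}$, $C_n$ and $G_2$}
In types $C_n$ and $G_2$ there is one shape of each size. Every Schubert class is then a positive multiple of a power of an ample class, and $S(X)$ is defined by $|\on|=|\ol|+|\om|$ alone.

In type $A_{n-1}$ we have $m=n-2$, and $X$ is the point--hyperplane incidence divisor $i:X\hookrightarrow{\mathbb P}^{m+1}\times{\mathbb P}^{m+1}$. Its class is $x+y$, where $x,y$ are the hyperplane classes. For an off shape with row lengths $\lambda_1,\lambda_2$, the variety $Z_\ol$ is a product of linear spaces ${\mathbb P}^{\lambda_1}\times{\mathbb P}^{\lambda_2}$, and $\ol^\vee$ has row lengths $m-\lambda_1,m-\lambda_2$. Therefore
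\[\sigma_\ol=i^*(x^{\lambda_1}y^{\lambda_2})\ \text{ for off }\ol,\qquad i_*\sigma_\on=x^{\nu_1+1}y^{\nu_2+1}\ \text{ for on }\on.\]
By the projection formula, an additive triple lies in $S(X)$ exactly when $\nu=\lambda+\mu$. A jump triple does so exactly when $x^{\nu_1+1}y^{\nu_2+1}$ occurs in $x^{\lambda_1+\mu_1}y^{\lambda_2+\mu_2}(x+y)$. Given the sizes, both conditions say that $\nu_j\le\lambda_j+\mu_j$ for $j=1,2$.

\subsection{End of the proof of Theorem~\ref{thm:main}}
In types $A,B,C,F,G$, placing the rows side by side gives a planar diagram of $\Lambda$. In these types $S(X)$ is polytopal, by the above and by Corollary~\ref{cor:B} below.

In types $D$ and $E$ the poset $\Lambda$ has an interval that is a cube. It is obtained by adding any subset of three simple roots to a root $\beta$:
\[\begin{array}{c|cccc}
&D_n&E_6&E_7&E_8\\ \hline
\beta&\eps_2-\eps_{n-1}&011110&1112110&11232211\\
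\text{indices}&1,\,n-1,\,n&1,\,4,\,6&3,\,5,\,7&2,\,5,\,7
\end{array}\]
In an upward planar drawing of the cube we could also join the bottom to the top. This would give a planar bipartite graph with $8$ vertices and $13>2\cdot8-4$ edges, which is impossible. So $\Lambda$ is not planar.

It remains to see that $S(X)$ is not polytopal in type $D_n$. Take $\ol=\Off{k,0}^\downarrow$ and the collinear shapes $\on_j=(k,j,k-j,0,0)$ for $0\le j\le k$. By the first part of Theorem~\ref{thm:D}, $(\ol,\ol,\on_j)$ lies in $S(X)$ for $j=k$ and $j=k-2$, but not for $j=k-1$. \qed

\section{Proof in the odd orthogonal and Lagrangian cases}

In this section $X=OG(2,N)$ with $N=2n+1$ or $N=2n$, so that $m=N-4$. Cohomology has rational coefficients. For odd $N$, the map $\Pi$ is the identity and $\fsh=\sh$.

\subsection{Comparison with the Grassmannian}
Let $i:X\hookrightarrow Gr_2({\mathbb C}^N)$ be the inclusion. Write $s_\lambda$ for the Schur polynomial in the Chern roots $x,y$ of the dual tautological bundle ${\mathcal S}^*$. It is a Schubert class if $\lambda_1\le m+2$, and zero otherwise. We recall that
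\begin{equation}\label{eq:CG}
s_\lambda s_\mu=\sum_{t=0}^{\min(\lambda_1-\lambda_2,\ \mu_1-\mu_2)}s_{(\lambda_1+\mu_1-t,\ \lambda_2+\mu_2+t)}.
\end{equation}

Choose a basis $e_1,\ldots,e_N$ in which the form pairs $e_j$ with $e_{N+1-j}$. Let $B$ stabilize the subspaces $F_j=\langle e_1,\ldots,e_j\rangle$. The variety
\[\Omega_\lambda=\{L:L\cap F_{\lambda_2+1}\ne0,\ L\subseteq F_{\lambda_1+2}\}\]
has class $s_{(m+2-\lambda_2,\,m+2-\lambda_1)}$, which is dual to $s_\lambda$. For even $N$, exchanging $e_n$ and $e_{n+1}$ defines an involution $\iota$ of $X$. It normalizes $B$ and negates $\eps_n$, so it acts on Schubert classes by reversing charges.

\begin{Lemma}\label{lem:Z}
If $\Pi(\ol)=\Off\lambda$, then $i_*[Z_\ol]$ equals $[\Omega_\lambda]$ when $\lambda_1\le m/2$, and $2[\Omega_\lambda]$ otherwise.
\end{Lemma}
\begin{proof}
View $w$ as a permutation of $1,\ldots,N$, with $a=w(1)<b=w(2)$, and put $\eps_{N+1-j}=-\eps_j$. Since $w\Theta=\eps_a+\eps_b$ is positive, $a+b\le N$. The two (merged) rows consist of the roots $\eps_2-\eps_j$ and $\eps_1-\eps_j$ for $3\le j\le N-2$. Counting those $j$ with $w(j)<b$, and those with $w(j)<a$, gives
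\[\lambda=(b-2,a-1)\ \text{ if }b\le N/2,\qquad\lambda=(b-3,a-1)\ \text{ otherwise.}\]
Note that $Z_\ol$ is the only irreducible closed $B$-stable subvariety of dimension $|\lambda|$ containing $\langle e_a,e_b\rangle$.

If $b\le N/2$, then $F_b$ is isotropic and $Z_\ol=\Omega_\lambda$. The case $N=2n$, $b=n+1$ follows from the case $b=n$ by applying $\iota$. These are the cases with $\lambda_1\le m/2$.

Now let $b>N/2+1$. Consider the smooth variety of pairs $(\ell,L)$, where $\ell\subseteq F_a$ is a line and $\ell\subset L\subseteq F_b$. It has dimension $|\lambda|+1$. As $F_b\subseteq F_a^\perp$, the quadratic form defines a section of the square of $(L/\ell)^*$. Its zero scheme is a bundle of quadrics of rank $2b-N\ge3$ over ${\mathbb P}(F_a)$, hence is reduced and irreducible. A linear form on $F_b$ with kernel $F_{b-1}$ defines a section of $(L/\ell)^*$ itself. So the first zero scheme has twice the class of the second. Generically $\ell=L\cap F_a$ on both, so they map birationally onto their images. These images are $Z_\ol$ and $\Omega_\lambda$.
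\end{proof}

Since $w_P$ exchanges the two (merged) rows, $\Pi(\ol^\vee)=\On{m-\lambda_2,m-\lambda_1}$. Together with the formulas for $\lambda$ in the proof, this confirms the description of the shapes in Sections~1.3 and~1.4.

For a flat shape $\ok$, define
\[\tau_\ok=2^{\fsh(\ok)}\cdot\bigl(\text{the average of the $\sigma_\ol$ with $\Pi(\ol)=\ok$}\bigr).\]
These classes form a basis of a subring $R$ of $H^*(X)$. It is the whole ring for odd $N$, and the ring of $\iota$-invariants for even $N$. We claim that
\begin{equation}\label{eq:pushpull}
\tau_{\Off\kappa}=i^*s_\kappa,\qquad i_*\tau_{\On\kappa}=4s_{\kappa+(2,2)},\qquad i_*1=4s_{(1)}s_{(1,1)}.
\end{equation}
For the first formula, the coefficient of $\sigma_\ol$ in $i^*s_\kappa$ is $\int s_\kappa\cdot i_*[Z_\ol]$, which Lemma~\ref{lem:Z} evaluates. For the second, apply the lemma to $\sigma_{\ol^\vee}=[Z_\ol]$, noting that $\fsh(\ol^\vee)$ is $2$ if $\lambda_1\le m/2$ and $1$ otherwise. The third holds because $X$ is cut out transversally by a section of ${\rm Sym}^2{\mathcal S}^*$, whose top Chern class is $2x(x+y)2y$.

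\subsection{The product rule}

\begin{Proposition}\label{prop:flat}
For flat shapes $\ol,\om$, the product $\tau_\ol\tau_\om$ is the sum (\ref{eq:rule}) with $\tau$ in place of $\sigma$.
\end{Proposition}
\begin{proof}
By (\ref{eq:pushpull}), $i_*$ is injective on $R$ in codimensions above $m$. The projection formula gives
\[i_*i^*s_\nu=4s_{(1)}s_{(1,1)}s_\nu,\qquad i_*\bigl(i^*s_\lambda\cdot\tau_{\On\mu}\bigr)=4s_\lambda s_\mu s_{(2,2)}.\]
Expanding the right sides and comparing with (\ref{eq:pushpull}), we get
\begin{equation}\label{eq:jump}
i^*s_\nu=\tau_{\On{\nu^\star}}+\tau_{\On{\nu_\star}}\quad(|\nu|>m),\qquad
i^*s_\lambda\cdot\tau_{\On\mu}=\sum_\nu c_{\lambda,\mu}^\nu\,\tau_{\On\nu}.
\end{equation}
The second identity is the case of one on factor. For two off factors, the product is $\sum_\nu c_{\lambda,\mu}^\nu\,i^*s_\nu$, and $i^*s_\nu$ is given by (\ref{eq:pushpull}) or (\ref{eq:jump}). Two on factors have total size greater than $\dim X=2m+1$.
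\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For odd $N$ we have $\tau_\ol=2^{\sh(\ol)}\sigma_\ol$, so Proposition~\ref{prop:flat} is the rule for $OG(2,2n+1)$. The rule for $LG(2,2n)$ follows by (\ref{eq:short}).
\end{proof}

\begin{Corollary}\label{cor:B}
$S(OG(2,2n+1))$ is polytopal.
\end{Corollary}
\begin{proof}
Put $p=\lambda_1-\lambda_2$ and $q=\mu_1-\mu_2$. By Theorem~\ref{thm:B} and (\ref{eq:CG}), an additive triple lies in $S(X)$ exactly when $|p-q|\le\nu_1-\nu_2\le p+q$. A jump triple does so exactly when $|p-q|-1\le\nu_1-\nu_2\le p+q+1$.
\end{proof}

\section{Proof in the even orthogonal case}

\subsection{The anti-invariant classes}
Let $N=2n$, so that $h=i^*s_{(1)}$. Write $\tau_\ol=\tau_{\Pi(\ol)}$. For $k\le d\le3k+1$ there is one ambiguous flat shape $\ok$ of size $d$, namely $\Off{k,d-k}$ or $\On{d-k-1,k}$, and there are no others. The differences $\delta_d=\sigma_{\ok^\downarrow}-\sigma_{\ok^\uparrow}$ form a basis of the classes negated by $\iota$. Put $\xi=\delta_k$, and
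\[\chi(\ol)=\begin{cases}
1&\text{if }\Pi(\ol)=\Off{j,0}\text{ for some }j,\\
(-1)^j&\text{if }\Pi(\ol)=\On{m-j,j},\\
0&\text{otherwise.}\end{cases}\]
Below, a term with coefficient zero is omitted, so no negative power of $h$ occurs.

\begin{Lemma}\label{lem:xi}
For every shape $\ol$ and every $l\ge0$:
\begin{itemize}
\item[(a)] $2^{\fsh(\ol)}\sigma_\ol=\tau_\ol+\ch(\ol)\,h^{|\ol|-k}\xi$;
\item[(b)] $\tau_\ol\,\xi=\chi(\ol)\,h^{|\ol|}\xi$;
\item[(c)] $\xi^2=\sum_{j=0}^k(-1)^{n+j}\tau_{\Off{m-j,j}}$, and $h^{l+1}\xi^2=(-1)^n\tau_{\On{m,l}}$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Consider the sequence of coroots
\[\eps_1+\eps_n,\ \ldots,\ \eps_{n-1}+\eps_n,\ -\eps_{n-1}-\eps_n,\ \ldots,\ -\eps_1-\eps_n.\]
The first is $\gamma(\Off{k,0}^\downarrow)$, and none is fixed by $\iota$. Each step is a simple reflection that lowers the height, so it adds one root to the shape. These are therefore the coroots of the shapes $\ok^\downarrow$, in order of size.

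The Chevalley coefficient of each step is $1$, except that it is $2$ at the middle step. No reflection takes a term to the $\iota$-image of the next term, because the difference is not a multiple of a root. Since $h\delta_d$ is negated by $\iota$, it follows that
\[h^{d-k}\xi=\delta_d\quad(k\le d\le m),\qquad h^{d-k}\xi=2\delta_d\quad(m<d\le3k+1).\]
This gives (a), as $\fsh$ is $1$ on charged off shapes and $2$ on charged on shapes.

(b) The class $i^*s_{(1,1)}=c_2({\mathcal S}^*)$ is represented by the locus of $L$ contained in $(e_n-e_{n+1})^\perp$. The involution $\iota$ fixes this locus pointwise, so $\xi$ restricts to zero on it. Hence $i^*s_{(1,1)}\cdot\xi=0$. Consequently $i^*s_\nu\cdot\xi$ equals $h^{\nu_1}\xi$ if $\nu_2=0$, and vanishes otherwise. This proves (b) for off shapes.

Next multiply the first identity of (\ref{eq:jump}) by $\xi$, taking $\nu=(m+1-j,j)$ for $j=0,\ldots,k$ in turn. This gives $\tau_{\On{m-j,j}}\,\xi=(-1)^jh^{m+1}\xi$. For larger shapes, $\tau_\ol\,\xi$ is negated by $\iota$ and has codimension above $3k+1$, so it is zero.

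(c) We have $w_0(\eps_1+\eps_n)=-\eps_1-(-1)^n\eps_n$. So the dual of $\Off{k,0}^\downarrow$ has charge $(-1)^n$, and $\int\delta_k\delta_{3k+1}=2(-1)^n$. By (b),
\[\int\xi^2\,\tau_{\On{m-j,j}}=(-1)^j\int\delta_k\cdot2\delta_{3k+1}=4(-1)^{n+j}.\]
By (\ref{eq:pushpull}), $\int\tau_{\Off{m-j',j'}}\tau_{\On{m-j,j}}$ is $4$ if $j'=j$ and $0$ otherwise. Since $\xi^2\in R$, the first formula follows. The sum $s_{(1)}\sum_j(-1)^js_{(m-j,j)}$ telescopes to $s_{(m+1)}$, so (\ref{eq:jump}) gives the second.
\end{proof}

Multiplying two instances of (a) and using (b), we obtain one formula for all products. With $d=|\ol|+|\om|$ and $c=\chi(\ol)\ch(\om)+\chi(\om)\ch(\ol)$, it is
\begin{equation}\label{eq:master}
2^{\fsh(\ol)+\fsh(\om)}\,\sigma_\ol\sigma_\om=\tau_\ol\tau_\om+\ch(\ol)\ch(\om)\,h^{d-m}\xi^2+c\,h^{d-k}\xi .
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm:D}}
It remains to put (\ref{eq:master}) in positive form. We need two coefficients from Proposition~\ref{prop:flat}.

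\begin{Lemma}\label{lem:one}
Let $\om$ be charged. Then $\tau_\ok$ has coefficient $1$ in $\tau_\ol\tau_\om$ in each of these cases:
\begin{itemize}
\item[(1)] $\ol$ is charged, $m<d\le2m+1$, and $\ok=\On{m,d-m-1}$;
\item[(2)] $\chi(\ol)\ne0$, $d\le3k+1$, and $\ok$ is the ambiguous flat shape of size $d$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) If both factors are off, then $\lambda_1=\mu_1=k$. So $\kappa$ arises only as $\nu_\star$ with $\nu=\lambda+\mu$. Otherwise we may take the flat shapes to be $\Off{k,l}$ and $\On{j,k}$ with $j+l\le m$. Then $\kappa$ is the term $t=j-k$ of (\ref{eq:CG}).

(2) If $\ol$ is on, the bound on $d$ forces $\mu=(k,0)$, and $(m,k)$ occurs once in $s_{(m-j,j)}s_{(k)}$. So let $\lambda=(j,0)$. If $\Pi(\om)=\On{l,k}$, then $\kappa=(j+l,k)$. If $\Pi(\om)=\Off{k,l}$ and $j+l\le k$, then $\kappa=(k,j+l)$. Each occurs once in (\ref{eq:CG}). If $\Pi(\om)=\Off{k,l}$ and $j+l>k$, then $\kappa=\nu^\star$ for the term $\nu=(j+l,k)$. It does not arise as $\nu_\star$, since every term has $\nu_2\le k$.
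\end{proof}

Suppose first that $\Pi(\ol)=\Pi(\om)=\Off{k,0}$. Then (\ref{eq:master}) reads
\[4\sigma_\ol\sigma_\om=\sum_{j=0}^k\bigl(1+(-1)^j(\eta-1)\bigr)\tau_{\Off{m-j,j}}+\bigl(\ch(\ol)+\ch(\om)\bigr)\delta_m.\]
Here $\tau_{\Off{m-j,j}}$ is twice a Schubert class for $j<k$, and the sum of the two charged classes for $j=k$. This is the first part of the theorem.

Now exclude that case. If a factor is neutral, then $\eta=1$ and the middle term of (\ref{eq:master}) is absent. If both are charged, then $d>m$ and the middle term is $(\eta-1)\tau_{\On{m,d-m-1}}$. By Lemma~\ref{lem:one}(1), adding it to $\tau_\ol\tau_\om$ performs step (i). Dividing by $2^{\fsh(\ol)+\fsh(\om)}$ and substituting the definition of $\tau$ performs step (ii) and the averaging in step (iii).

The last term of (\ref{eq:master}) accounts for the exceptions. If $d>3k+1$, it vanishes and there is no ambiguous term, so assume $d\le3k+1$. If $\chi(\ol)\ch(\om)\ne0$, then either $\ol$ is Pieri, or $\ol$ is on of size $m+1$ and $\Pi(\om)=\Off{k,0}$. Hence $c=0$ outside the exceptions (iii)(a) and (iii)(b).

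In those two cases, let $\ok$ be the ambiguous flat shape of size $d$. Let $z$ be the coefficient of $\tau_\ok$ after step (i), and let $\epsilon$ be the charge prescribed by the theorem. By Lemma~\ref{lem:xi}(a), it suffices to check that $c=z\epsilon$. Before step (i) the coefficient is $1$, by Lemma~\ref{lem:one}(2).

If $\Pi(\ol)=\Off{k,0}$ and $\Pi(\om)=\On{k,k}$, then $z=\eta$ and
\[c=\ch(\om)+(-1)^k\ch(\ol)=\eta\ch(\om)=z\epsilon.\]
In every other instance of the exceptions, a factor is neutral or $\kappa_1<m$, so $z=1$. Also only one summand of $c$ is nonzero, and it equals $\epsilon$. \qed

\begin{thebibliography}{99}

\bibitem{BS} N.~Bergeron and F.~Sottile, \emph{A Pieri-type formula for isotropic flag manifolds}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2659--2705.

\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys {\bf 28} (1973), no.~3, 1--26.

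\bibitem{BKT1} A.~Buch, A.~Kresch and H.~Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. {\bf 178} (2009), 345--405.

\bibitem{BKT2} A.~Buch, A.~Kresch and H.~Tamvakis, \emph{A Giambelli formula for even orthogonal Grassmannians}, arXiv:1109.6669.

\bibitem{CP} P.-E.~Chaput and N.~Perrin, \emph{On the quantum cohomology of adjoint varieties}, arXiv:0904.4824.

\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. {\bf 13} (2004), 641--661.

\bibitem{IM} A.~Iliev and L.~Manivel, \emph{The Chow ring of the Cayley plane}, Compos. Math. {\bf 141} (2005), 146--160.

\bibitem{Kl} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) {\bf 4} (1998), 419--445.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n({\mathbb C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

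\bibitem{Kostant} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem{Pech} C.~Pech, \emph{Quantum cohomology of the odd symplectic Grassmannian of lines}, arXiv:1012.4257.

\bibitem{PS} K.~Purbhoo and F.~Sottile, \emph{The recursive nature of cominuscule Schubert calculus}, Adv. Math. {\bf 217} (2008), 1962--2004.

\bibitem{Searles} D.~Searles, \emph{Root-theoretic Young diagrams and Schubert calculus II}, arXiv:1311.2884.

\bibitem{SY} D.~Searles and A.~Yong, \emph{Root-theoretic Young diagrams and Schubert calculus: planarity and the adjoint varieties}, arXiv:1308.6536, version of August 2013.

\bibitem{TY} H.~Thomas and A.~Yong, \emph{A combinatorial rule for (co)minuscule Schubert calculus}, Adv. Math. {\bf 222} (2009), 596--620.

\end{thebibliography}
\end{document}
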